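\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\df}{\textit}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bsum}{\mathbin{\natural}}
\DeclareMathOperator{\PSL}{\mathsf{PSL}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Mir}{Mir}

\begin{document}

\title[Attaching handles by moving a plane]{Attaching $2$-handles to compression bodies\\ by moving a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K35; Secondary 30F40, 57K32}
\keywords{Compression bodies, cone manifolds, hyperbolic polyhedra, colourings}

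\begin{abstract}
Elzenaar proved that the attachment of a $2$-handle to a compression body is realised by a path of hyperbolic cone manifolds whose cone angle grows from $0$ to $2\pi$. We give a short elementary proof. The part of the manifold that deforms consists of four or eight mirror images of one convex polyhedron. This polyhedron is bounded by a chain of unit hemispheres and three vertical planes, and the deformation translates one of the planes. (For a handle attached to a torus, a second plane is replaced by a moving hemisphere.) The holonomy is given by explicit products of reflections and is real-analytic on the closed interval $[0,2\pi]$.
\end{abstract}

\maketitle

\section{Introduction}
Thurston's hyperbolic Dehn filling~\cite[Chapter~4]{thurston} showed that the topology of a hyperbolic $3$-manifold can be changed by a continuous motion of its holonomy. A cusp opens into a singular geodesic with a small cone angle, and if the angle can be raised to $2\pi$ then one arrives at a complete structure on a different manifold. The intermediate representations are usually indiscrete, but they retain a geometric meaning as holonomies of cone manifolds~\cite{chk}.

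The difficulty is to reach $2\pi$. For closed cone manifolds singular along a link, Hodgson and Kerckhoff~\cite{hk} proved that angles at most $2\pi$ can be varied locally, and Kojima~\cite{kojima} proved that angles at most $\pi$ can be lowered to zero. When angles are raised, however, the structure may degenerate. Long paths of cone manifolds have therefore often been built by hand, as in the work of Akiyoshi~\cite{akiyoshi}, Yoshida~\cite{yoshida} and Elzenaar~\cite{elz,elzEJ}. In~\cite{elz} such a path is found for every $2$-handle attachment between compression bodies. Our aim is to obtain all of these attachments from one elementary pattern of circles.

\subsection{The main result}
Let $S$ be a closed connected orientable surface. Attaching $2$-handles to $S\times[0,1]$ along $S\times\{0\}$, and capping any resulting spheres with balls, gives a \df{compression body}. Its \df{compression end} is $S\times\{1\}$, and the rest of its boundary is denoted by $\partial_-$. Geometric structures always live on the interior.

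Let $M$ be the compression body obtained from a compression body $M'$ by attaching one more $2$-handle, along an essential simple closed curve $c\subset\partial_-M'$. (An inessential curve changes nothing.) The \df{cocore} of the handle is a properly embedded arc $\Sigma\subset M$. If $c$ lies on a torus then a sphere is capped, and we close $\Sigma$ up through the cap, so that it is the core of a solid torus. The singular locus is a circle in this case in~\cite{elz} too, as it must be because $\chi(M)=\chi(M')$. In all cases $M\setminus\Sigma$ is $M'$ with a collar added along part of its boundary, so $\Int M\setminus\Sigma\cong\Int M'$.

\begin{thm}[{Elzenaar~\cite[Theorem~1.1]{elz}}]\label{thm:main}
For any such $M'$ and $M$ there are representations $\rho_\theta:\pi_1(M')\to\PSL(2,\CC)$, real-analytic in $\theta\in[0,2\pi]$, with the following properties.
\begin{itemize}
\item $\rho_0$ is the holonomy of a complete hyperbolic structure on $M'$.
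\item $\rho_{2\pi}$ is the holonomy of a complete hyperbolic structure on $M$, composed with the surjection $\pi_1(M')\to\pi_1(M)$.
\item For $0<\theta<2\pi$, $\rho_\theta$ is the holonomy of a complete hyperbolic cone structure on $M$ with singular locus $\Sigma$ and cone angle $\theta$. Drilling the singular locus gives a manifold homeomorphic to $\Int M'$.
\end{itemize}
In particular, the characters of the $\rho_\theta$ form a smooth path in the character variety of~$M'$.
\end{thm}

\begin{cor}[{\cite[Corollary~1.2]{elz}}]\label{cor:graph}
Any two homeomorphism types of compression bodies are joined by a finite sequence of types in which neighbours are related by a smooth cone deformation.
\end{cor}
\begin{proof}
Repeated use of Theorem~\ref{thm:main} leads from any compression body to a handlebody. Handlebodies of consecutive genera are joined in Section~\ref{sec:cancel}.
\end{proof}

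Section~\ref{sec:poly} describes a convex polyhedron $P_\theta$ whose faces form a right-angled ring. Two non-consecutive faces are tangent at infinity when $\theta=0$, and afterwards meet at angle $\theta/4$. In Section~\ref{sec:mirror} we glue mirror images of $P_\theta$ together. The ring produces a thickened surface, and the extra edge produces the cocore of a $2$-handle, with cone angle $\theta$. The rest of the compression body is attached far away and does not move. Section~\ref{sec:example} gives an example.

\subsection{Relation to earlier constructions}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{elz}. It pinches $\partial_-M'$ into cusps and thrice-punctured spheres, decomposes the resulting group by amalgamated products and HNN extensions following Maskit, and replaces some of the triangle groups in the decomposition by indiscrete ones. This calls for combination theorems for cone manifolds, which are approached through $\mathrm{CAT}(0)$ spaces. It also calls for many circles to be moved without collisions, and for a study of the limit $\theta\to2\pi$, where triangle groups degenerate. None of these steps occurs here. Our polyhedron has the same combinatorics for all $\theta\in(0,2\pi]$, and every gluing map is the identity, so we do not need the Poincar\'e polyhedron theorem either.

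The tools that we do use are well known. Building manifolds from coloured polyhedra goes back to L\"obell and Vesnin~\cite{vesnin}; see also Davis and Januszkiewicz~\cite{dj} and the account in~\cite[\S1]{lm}. Martelli and Riolo~\cite[\S4.1]{mr} applied this method to deforming polytopes derived from those of Kerckhoff and Storm~\cite{ks}, and obtained paths of cone $4$-manifolds. We use it in the same way. In the torus case our polyhedron shows the familiar contraction of an edge to an ideal vertex, for which see Kolpakov~\cite{kolpakov}. A singular arc assembled from four edges of angle $\theta/4$ appears in Elzenaar's deformation of the Borromean rings~\cite[\S2]{elzEJ}. The fixed summands are added by Klein combination~\cite{klein}, as they are in~\cite{elz}. What we add is the family $P_\theta$, and the observation that two colourings of it account for every attaching curve in every genus.

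\section{A polyhedron with one variable angle}\label{sec:poly}
We work in the upper half-space $\HH^3=\{(z,t): z=x+iy\in\CC,\ t>0\}$, and write $B(w,r)$ for the closed hyperbolic half-space $|z-w|^2+t^2\le r^2$.

\begin{defn}\label{defn:poly}
Fix integers $0\le a\le b$. For $\theta\in[0,2\pi]$ put $h=\cos(\theta/4)\in[0,1]$ and
\begin{gather*}
A=\{y\le -h\},\qquad L=\{x\le -a\},\qquad R=\{x\ge b\},\\
B_j=B(j+i|j|,\,1)\quad\text{for integers } -a\le j\le b.
\end{gather*}
If $a=b=0$, take instead $R=B(2-ih,\sqrt{3+h^2})$. Give these $n=a+b+4$ half-spaces the cyclic order
\begin{equation}\label{eq:order}
A,\ L,\ B_{-a},\ \dots,\ B_b,\ R.
\end{equation}
The convex polyhedron $P_\theta$ is the complement of their interiors (Figure~\ref{fig:poly}). We name each face after its half-space.
\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6, every node/.style={font=\scriptsize}]
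\begin{scope}
  \begin{scope}
    \clip (-2.6,-1.8) rectangle (4.6,4.4);
    \fill[black!12] (-3,-2) rectangle (-1,5);
    \fill[black!12] (3,-2) rectangle (5,5);
    \fill[black!12] (-3,-2) rectangle (5,-.6);
    \foreach \x/\y in {-1/1,0/0,1/1,2/2,3/3} {\fill[black!12] (\x,\y) circle (1);}
    \foreach \x/\y in {-1/1,0/0,1/1,2/2,3/3} {\draw (\x,\y) circle (1);}
    \draw (-1,-2)--(-1,5) (3,-2)--(3,5);
    \draw[very thick] (-3,-.6)--(5,-.6);
  \end{scope}
  \draw[->] (2,-.6)--(2,0);
  \node at (2,-1.2) {$A$}; \node at (-1.8,3.3) {$L$}; \node at (3.8,.8) {$R$};
  \node at (-1.5,1) {$B_{-1}$}; \node at (0,-.15) {$B_0$}; \node at (1,1) {$B_1$};
  \node at (2,2) {$B_2$}; \node at (3.5,3) {$B_3$};
  \node at (1,-2.4) {$(a,b)=(1,3)$};
\end{scope}
\begin{scope}[xshift=7.1cm]
  \begin{scope}
    \clip (-1.6,-1.8) rectangle (2.6,4.4);
    \fill[black!12] (-2,-2) rectangle (0,5);
    \fill[black!12] (1,-2) rectangle (3,5);
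    \fill[black!12] (-2,-2) rectangle (3,-.6);
    \foreach \x in {0,1} {\fill[black!12] (\x,\x) circle (1);}
    \foreach \x in {0,1} {\draw (\x,\x) circle (1);}
    \draw (0,-2)--(0,5) (1,-2)--(1,5);
    \draw[very thick] (-2,-.6)--(3,-.6);
  \end{scope}
  \node at (.5,-1.4) {$A$}; \node at (-.8,3.3) {$L$}; \node at (1.8,3.3) {$R$};
  \node at (-.48,.1) {$B_0$}; \node at (1.5,1) {$B_1$};
  \node at (.5,-2.4) {$(a,b)=(0,1)$};
\end{scope}
\begin{scope}[xshift=12.2cm]
  \begin{scope}
    \clip (-1.6,-1.8) rectangle (4.6,4.4);
    \fill[black!12] (-2,-2) rectangle (0,5);
    \fill[black!12] (-2,-2) rectangle (5,-.6);
    \fill[black!12] (0,0) circle (1);
    \fill[black!12] (2,-.6) circle (1.833);
    \draw (0,0) circle (1);
    \draw[very thick] (2,-.6) circle (1.833);
    \draw (0,-2)--(0,5);
    \draw[very thick] (-2,-.6)--(5,-.6);
  \end{scope}
  \node at (4.15,-1.3) {$A$}; \node at (-.8,3.3) {$L$}; \node at (2.2,.3) {$R$};
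  \node at (-.48,.1) {$B_0$};
  \node at (1.5,-2.4) {$(a,b)=(0,0)$};
\end{scope}
\end{tikzpicture}
\caption{The half-spaces of Definition~\ref{defn:poly}, seen on the sphere at infinity. Only the thick curves depend on $\theta$.}\label{fig:poly}
\end{figure}

\begin{lem}\label{lem:angles}
The polyhedron $P_\theta$ has $n$ faces, and consecutive faces meet along a right-angled edge. If $\theta>0$ then the faces $A$ and $B_0$ meet along an edge $e$ of angle $\theta/4$. No other faces meet. The only vertices are the endpoints of $e$, which ends perpendicularly on $L$ if $a=0$ and on $R$ if $b=0$, and otherwise runs to infinity.
\end{lem}
\begin{proof}
The plane $\partial A$ is perpendicular to the other vertical planes. Each vertical plane contains the centre of any hemisphere next to it in~\eqref{eq:order}. For consecutive hemispheres the squared distance between the centres is the sum of the squared radii: $2=1+1$, or $4+h^2=1+(3+h^2)$. So consecutive planes are orthogonal.

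Since $t>0$, we have $B_j\subset\{|x-j|<1,\ y>|j|-1\}$ and $R\subset\{x>0\}$. Hence non-consecutive half-spaces are disjoint, except for $A$ and $B_0$ when $h<1$. The plane $\partial A$ lies at Euclidean distance $h$ from the centre of $B_0$. It therefore meets $\partial B_0$ in the geodesic
\[
\ell=\{y=-h,\ x^2+t^2=1-h^2\},
\]
and the angle outside both half-spaces is $\arccos h=\theta/4$.

It follows that three half-spaces can meet only if $\theta>0$ and they are $A,B_0,L$ with $a=0$, or $A,B_0,R$ with $b=0$. In these cases the third plane is orthogonal to the first two. It crosses $\ell$ at $x=0$ or at $x=(1-h^2)/2$ respectively, and the half-spaces $L$ and $R$ remove the parts of $\ell$ to the left and to the right of these points. This describes $e$. Finally, the line common to two consecutive planes either lies wholly in $P_\theta$ or is cut down to a ray at an endpoint of $e$.
\end{proof}

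The region $U=\{0<x<1,\ y>b+2\}$ misses all $n$ half-spaces for every $\theta$. Given $s\ge0$, we reserve in it the disjoint half-spaces
\[
H_k=B\bigl(\tfrac12+i(b+2+k),\,\tfrac14\bigr),\qquad 1\le k\le s,
\]
where the fixed summands will be attached.

To read off the topology of $P_\theta$ we truncate it. Fix $\theta$ and choose a closed ball $O\subset\HH^3$, centred in $\Int P_\theta$, whose interior meets every face, edge and vertex and every plane $\partial H_k$. Put $Q=P_\theta\cap O$. On a geodesic line or plane, the distance from the centre of $O$ has no critical point other than its minimum. A partition of unity thus gives a vector field on $P_\theta\setminus\Int O$, tangent to the faces, the edges and the $\partial H_k$, along which this distance grows at unit rate. Its flow shows that
\begin{equation}\label{eq:collar}
P_\theta\cong Q\cup\bigl((P_\theta\cap\partial O)\times[0,\infty)\bigr),
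\end{equation}
where the faces and the $H_k$ are products in the collar.

For $\theta>0$ let $T$ be a thin tubular neighbourhood of $e\cap Q$ in $Q$. It is the product of this segment with a circular sector. For $\theta=0$ let $T=\emptyset$. Let $Q'$ be the closure of $Q\setminus T$. By the faces of $Q$ or $Q'$ we mean their intersections with the faces of $P_\theta$. Let $D$ be an $n$-gon with sides labelled as in~\eqref{eq:order}.

\begin{lem}\label{lem:prism}
There is a homeomorphism $Q'\cong D\times[0,1]$ which takes each face to the product of the corresponding side with $[0,1]$. It takes $Q'\cap T$ into $D\times\{0\}$, and each $H_k\cap Q'$ to a ball which meets the boundary in a disc in $\Int D\times\{1\}$.
\end{lem}
\begin{proof}
By convexity $Q$ is a ball, its faces are discs and its edges are arcs. The same holds for $Q'$, since we have only shaved off a neighbourhood of a boundary arc. But $e$ and all the vertices are now gone. By Lemma~\ref{lem:angles}, consecutive faces of $Q'$ meet in an arc and the other pairs are disjoint. The faces therefore form an annulus in the sphere $\partial Q'$. Let $E$ be the vertical edge between $A$ and $L$. Identify the annulus with $\partial D\times[0,1]$, respecting labels, so that the upper end of $E\cap Q'$ is at level $1$. Extend by coning, first over the two complementary discs and then over the ball.

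If $\theta>0$, the rectangle $Q'\cap T$ lies in one of these two discs. Follow the boundary of the face $A$ of $Q'$ down $E$ and onwards. It runs along $T$ before it reaches the edge shared with $R$. So the rectangle lies in the same disc as the lower end of $E\cap Q'$, namely $D\times\{0\}$.

Thus, for every $\theta$, the disc $D\times\{1\}$ is a component of $P_\theta\cap\partial O$. We can join $H_k$ to the upper part of $E$ in $P_\theta\setminus O$: travel in $U$ at small height until $y$ is large, rise until $t$ is large, and move horizontally to $E$. By~\eqref{eq:collar}, the disc $H_k\cap\partial O$ lies in $D\times\{1\}$. It is the intersection of the ball $H_k\cap O$ with $\partial Q'$.
\end{proof}

After an isotopy of $D$ fixing $\partial D$, we may assume that the $s$ discs in $D\times\{1\}$ do not depend on $\theta$. The orientation which $D\times[0,1]$ inherits from $\HH^3$ does not depend on $\theta$ either, as one sees along $E$.

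\section{Compression bodies and mirrored polyhedra}\label{sec:mirror}
Besides elementary facts about discs, balls and collars, we use three standard results.
\begin{enumerate}
\item[(F1)] Up to homeomorphism, a closed orientable surface of positive genus has one non-separating simple closed curve, and a separating curve is determined by the genera of its two sides~\cite[\S1.3]{fm}.
\item[(F2)] A compression body is the boundary connected sum, along compression ends, of some solid tori and of one product $F\times[0,1]$ for each component $F=F\times\{0\}$ of $\partial_-$. This is its dual description by $1$-handles; see~\cite[\S3.3]{bonahon}.
\item[(F3)] Every closed orientable surface of genus at least $2$ has a hyperbolic metric.
\end{enumerate}
Each summand in (F2) has an orientation-reversing symmetry preserving its compression end, so the sum does not depend on any choices.

\subsection{Mirroring}
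We need two ranges of parameters, each with a number $m$ of colours:
\[
\text{(S)}\quad a,b\text{ odd},\ m=2;\qquad\qquad \text{(N)}\quad a=0,\ m=3.
\]
Give colour $1$ to $A$ and to the $B_j$ with $j$ odd, colour $2$ to the $B_j$ with $j$ even, and colour $m$ to $L$ and $R$. By Lemma~\ref{lem:angles}, faces which meet have different colours.

Let $X$ be $P_\theta$ or $D$. Take one copy $X_v$ of $X$ for each $v\in(\ZZ/2)^m$, and call $X_0$ the \df{base copy}. Whenever $v$ and $w$ differ in the $k$th coordinate only, glue $X_v$ to $X_w$ by the identity along all faces (or sides) of colour $k$. Call the result $\Mir(X)$, and for $Z\subset X$ let $\Mir(Z)$ be the union of the copies of $Z$. The space $\Mir(X)$ is connected because every colour occurs. It is oriented by reversing the orientation of those $X_v$ for which $v$ has odd coordinate sum.

\begin{lem}\label{lem:cone}
The space $N_\theta=\Mir(P_\theta)$ is a complete hyperbolic manifold for $\theta=0$ and $\theta=2\pi$. For $0<\theta<2\pi$ it is a complete hyperbolic cone manifold with singular locus $\Mir(e)$ and cone angle $\theta$. For all $\theta>0$, the set $\Mir(e)$ is a line if $b>0$ and a circle if $b=0$.
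\end{lem}
\begin{proof}
Two copies of $P_\theta$ meet along each face and four meet around each edge. The total angle is therefore $2\pi$ around a right-angled edge and $\theta$ around $e$. In case (S) there are no vertices, and the four copies of the line $e$ are identified. In case (N), gluing along colours $1$ and $2$ gives two identical pieces. Each contains one copy of $e$ and has totally geodesic boundary of colour $3$, which $e$ meets perpendicularly at its endpoints. The last gluing is a doubling, so these endpoints become ordinary points of a cone axis of angle $\theta$. The double of $e$ is a line if $e$ is a ray, and a circle if $e$ is a segment.

The folding map $N_\theta\to P_\theta$ is proper and does not increase distances. Hence closed bounded subsets of $N_\theta$ are compact, and $N_\theta$ is complete.
\end{proof}

In the same way $F=\Mir(D)$ is a closed orientable surface. Let $\delta\subset D$ be a properly embedded arc joining the interiors of the sides $A$ and $B_0$. Each component of $\Mir(\delta)$ is a simple closed curve made of four copies of $\delta$. Let $c$ be the one which meets the base copy.

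\begin{lem}\label{lem:curves}
Every pair consisting of a closed connected orientable surface and an essential simple closed curve on it is homeomorphic to one of the pairs $(F,c)$.
\end{lem}
\begin{proof}
Counting cells shows that if the $2^m$ copies of a $k$-gon are glued along all sides, or along all sides but one, then the result has Euler characteristic $2^m(1-k/4)$.

In case (S) we have $c=\Mir(\delta)$. The arc $\delta$ cuts $D$ into an $(a+4)$-gon and a $(b+4)$-gon, each with sides of both colours. So $c$ separates $F$ into two connected surfaces with Euler characteristics $-a$ and $-b$. Any genera $1\le g_1\le g_2$ are obtained by taking $(a,b)=(2g_1-1,2g_2-1)$.

In case (N) we have $\chi(F)=-2b$, so any genus $g\ge1$ is obtained by taking $b=g-1$. The arc $\delta$ cuts off a quadrilateral with sides $A,L,B_0,\delta$. Its eight copies form an annulus which has $c$ as a boundary component. The rest of $D$ has sides of all three colours, so the complement of this annulus is connected. Hence $c$ is non-separating. Now apply (F1).
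\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We first treat a product. Let $W'=F\times[0,1]$, and let $W$ be the compression body obtained by attaching a $2$-handle along $c\times\{0\}$. We regard the half-spaces $H_k$ as lying in the base copy of $P_\theta$.

\begin{prp}\label{prp:product}
We have $N_0\cong\Int W'$. For $\theta>0$ we have $N_\theta\cong\Int W$, and $\Mir(e)$ corresponds to the cocore. In both cases each $H_k$ corresponds to a half-ball based on a disc in $F\times\{1\}$. The resulting holonomy representation of $\pi_1(W')$ is real-analytic in $\theta\in[0,2\pi]$.
\end{prp}
\begin{proof}
By~\eqref{eq:collar}, $N_\theta$ is homeomorphic to the interior of the compact manifold $\Mir(Q)$. By Lemma~\ref{lem:prism},
\[
\Mir(Q)=\Mir(Q')\cup\Mir(T)\cong\bigl(F\times[0,1]\bigr)\cup\Mir(T),
\]
and the $H_k$ are placed as claimed. If $\theta=0$ then $T$ is empty. Otherwise $\Mir(T)$ is a tube about $\Mir(e\cap Q)$, attached to $F\times\{0\}$ along its lateral boundary. A meridian disc of the tube consists of four copies of a sector. The circular side of this sector is an arc in $D\times\{0\}$ from side $A$ to side $B_0$, so the meridian is isotopic to $c\times\{0\}$. If $b>0$, the tube is thus a $2$-handle attached along $c\times\{0\}$. If $b=0$, it is a solid torus with this meridian, which is a $2$-handle together with its cap.

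Write $r_X$ for the reflection in the plane $\partial X$, and develop the base copy of $P_\theta$ by its inclusion in $\HH^3$. Represent an element of $\pi_1(F)$ by a loop which starts inside the base copy of $D$, avoids corners, and crosses sides labelled $X_1,\dots,X_p$ in turn. The corresponding loop in $F\times\{\frac12\}\subset N_\theta$ crosses faces with the same labels. Adjacent copies of $P_\theta$ develop to mirror images of each other, so the holonomy of the loop is
\begin{equation}\label{eq:hol}
r_{X_1}r_{X_2}\cdots r_{X_p}.
\end{equation}
Each colour occurs an even number of times, so this lies in $\PSL(2,\CC)$. The word~\eqref{eq:hol} is the same for all $\theta\in[0,2\pi]$. The only reflections that vary are
\[
r_A(z)=\bar z-2ih\qquad\text{and, if $b=0$,}\qquad r_R(z)=2-ih+\frac{3+h^2}{\bar z-2-ih}.
\]
Both are real-analytic in $h=\cos(\theta/4)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
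By Lemma~\ref{lem:curves} we may identify the attaching curve, and the component of $\partial_-M'$ which contains it, with $c\subset F$. By (F2),
\[
M'=W'\bsum Y_1\bsum\cdots\bsum Y_s\qquad\text{and}\qquad M=W\bsum Y_1\bsum\cdots\bsum Y_s,
\]
where each $Y_k$ is a solid torus, a thickened torus, or a thickened surface of higher genus. Accordingly $\Int Y_k=\HH^3/\Gamma_k$, where $\Gamma_k$ is generated by a dilation, is a lattice of translations, or is a Fuchsian surface group given by (F3). In each case the compression end is $\Omega/\Gamma_k$, where $\Omega$ is respectively $\CC\setminus\{0\}$, $\CC$ or a half-plane. A small closed round disc in $\Omega$ is disjoint from its translates, so the half-space over it embeds in $\Int Y_k$ as a half-ball based on the compression end. Conjugate $\Gamma_k$, once and for all, so that this half-space is $\HH^3\setminus\Int H_k$.

For each $k$, remove the interior of this half-space from $\Int Y_k$, remove $\Int H_k$ from $N_\theta$, and glue along $\partial H_k$ by the identity. Slightly larger half-spaces also embed, so each gluing plane has a two-sided collar of uniform width isometric to its collar in $\HH^3$. Hence no singularity is created, and the result is complete because the pieces are complete.

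Topologically we have formed a boundary connected sum along compression ends. By Lemma~\ref{lem:cone} and Proposition~\ref{prp:product}, the result is a complete hyperbolic structure on $M'$ when $\theta=0$. When $\theta>0$ it is a complete structure on $M$ with cone angle $\theta$ along $\Sigma$ and no other singularity, and so it is non-singular when $\theta=2\pi$.

The summing discs and orientations do not depend on $\theta$, so we may use the same splitting $\pi_1(M')=\pi_1(F)*\Gamma_1*\dots*\Gamma_s$ throughout, with connecting paths in the base copy. The holonomy $\rho_\theta$ is given by~\eqref{eq:hol} on $\pi_1(F)$ and is the inclusion on each $\Gamma_k$. It is therefore real-analytic on $[0,2\pi]$.
\end{proof}

The structures are assembled in a fixed pattern from fixed pieces and one continuously moving polyhedron. So they vary continuously along with their holonomies.

\begin{rem}
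Theorem~\ref{thm:main} does not prescribe the cusps, and the tangencies in Figure~\ref{fig:poly} create some of rank one. The structures in~\cite{elz} also have extra cusps, but none on the compression end. This can be arranged here too. The offending tangencies occur only when $b>0$, at the points $i$ and $\infty$, where one of $B_1,\dots,B_b,R$ touches a half-space lying in $\{x\le0\}$. Reflect $B_1,\dots,B_b,R$ in the plane $x=0$ and then in the boundary of $B(2-ih,\sqrt{3+h^2})$. Both reflections preserve $A$ and $B_0$ and are analytic in $h$, and the images lie in $B(2-ih,\sqrt{3+h^2})\subset\{x>0,\ y<2\}$. So Lemma~\ref{lem:angles} and the rest of the proof still apply, and the two tangencies have disappeared.
\end{rem}

\subsection{Cancelling a one-handle}\label{sec:cancel}
Corollary~\ref{cor:graph} needs one further move, which lowers the genus of the compression end. As in~\cite{elz}, it comes from pushing two circles together. Keep only the half-spaces $A$ and $B_0$, with colours $1$ and $2$. For $\theta=0$ the polyhedron is the region between two disjoint planes, and its four copies form an open solid torus. For $\theta>0$ it is a wedge, and its four copies form an open ball with an unknotted axis of cone angle $\theta$. The holonomy is generated by $(r_Ar_{B_0})^2$ throughout. Attaching the summands of any compression body $C$ along the planes $\partial H_k$, as above, gives an analytic cone deformation from $C\bsum(S^1\times D^2)$ to $C$.

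\section{An explicit deformation in genus two}\label{sec:example}
Take $(a,b)=(0,1)$, the middle pattern of Figure~\ref{fig:poly}. Then $M'$ is a thickened surface of genus $2$ and $c$ is non-separating. Thus $M$ is the $(1;2)$-compression body of Lackenby and Purcell~\cite{lp}, and $\Sigma$ is its core tunnel. A different path for this pair is computed in~\cite[\S4]{elz}. Our five reflections are
\begin{gather*}
r_A(z)=\bar z-2ih,\qquad r_{B_1}(z)=1+i+\frac{1}{\bar z-1+i},\qquad r_{B_0}(z)=\frac1{\bar z},\\
r_L(z)=-\bar z,\qquad r_R(z)=2-\bar z,
\end{gather*}
with colours $1,1,2,3,3$ in this order. The image of $\rho_\theta$ consists of the products in which each colour occurs an even number of times. The attaching curve has holonomy
\[
\rho_\theta(c)=(r_Ar_{B_0})^2=\begin{bmatrix}2h&i\\ i&0\end{bmatrix}^2=\begin{bmatrix}4h^2-1&2ih\\ 2ih&-1\end{bmatrix},
\]
with trace $4h^2-2=2\cos(\theta/2)$. This is parabolic at $\theta=0$, a rotation through $\theta$ for $0<\theta<2\pi$, and the identity of $\PSL(2,\CC)$ at $\theta=2\pi$. At that last moment the faces $A$, $B_0$, $B_1$ and $R$ share the ideal vertex $z=1$. It gives the rank two cusp of $M$, into which both ends of the tunnel run.

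\end{document}
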